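\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Simple Ad Auctions under User Response:\\
A Short Proof of a $2$-Approximation to Long-term Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Feng, Liaw, Mehta and Velegkas model a user's reaction to ads by a Markov
Decision Process (MDP). When ads have two possible qualities, they prove that
two-stage second-price auctions with personalized reserves earn $1/8$ of the
optimal long-term revenue. We give a short, elementary proof of this theorem,
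with $1/2$ in place of $1/8$. The proof rests on one observation: sequential
posted prices can reproduce every bidder's winning probability in a given
auction, and either a given order of the bidders or its reverse then retains
half of the revenue. We use neither virtual values nor regularity, and the
factor $1/2$ holds for any number of qualities.
\end{abstract}

\section{Introduction}

An ad auction affects more than the current round's revenue. The ad it selects
is seen by a user, and experiments by \citet{HOT15} show that the quality of past
ads changes how willing users are to click on later ones. An auctioneer who cares
about long-term revenue must therefore control which ads win as well as what they
pay.

\citet{CFLMV23} formalize this problem as an MDP. They characterize the optimal
auction, show how to learn it from samples, and prove that a simple auction
approximates it within a constant factor. In this paper, we give a simpler proof
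of this approximation theorem \cite[Theorem~5.1]{CFLMV23}. We neither use nor
reprove their other results.

\textbf{The Model.~}
One ad slot is sold in each round (details in Section~\ref{sec:model}). The state
is the user's click-through rate (CTR). Each ad has a quality, and the next state
is drawn from a distribution determined by the current state and the quality of
the ad shown, if any. The auctioneer maximizes discounted revenue.

\subsection{Our Results}

We show (Section~\ref{sec:simple}) that any policy can be replaced by one that
runs second-price auctions with personalized reserves, one stage per quality,
while keeping half of the long-term revenue from every initial state. For two
qualities, this improves the factor $8$ of \cite{CFLMV23} to $2$, the constant
suggested by their conjecture. For $m$ qualities, they note a $4m$-approximation
and ask whether a constant is possible. Our factor is $2$ for every $m$.

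We keep their overall plan, which is to match the benchmark's state transitions
exactly and approximate its revenue in each state. The difficulty lies in doing
both in a single round, and this is the step we simplify. Their proof gives up
the revenue of one quality class. In the other class, it derives reserves from
the modified virtual values of the optimal auction and raises them to exclude
negative virtual values. It then gives up one bidder, whose reserve is lowered to
restore the selling probability, and applies an extension of the theorem of
\citet{HR09} to the remaining bidders. It loses a factor $2$ three times.

We replace all of these steps by one calculation with posted prices. Each bidder
is offered either the random price it faces in the benchmark or the price zero,
mixed so that its winning probability is unchanged. The fraction of its payment
that survives has a closed form, and the fractions for two opposite orders of the
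bidders add up to at least one.

\subsection{Related Work}

The closest work is \cite{CFLMV23}, to which we owe the model, the plan above,
and the idea of lowering a reserve to restore a selling probability.

Another line of work compares simple and optimal auctions in a single round.
\citet{CHMS10} derive sequential posted prices from the optimal auction's winning
probabilities. They also show that using posted prices as the reserves of a
second-price auction cannot reduce revenue; we repeat this short argument in the
form we need. \citet{BGPPS21} offer each bidder an independently resampled copy
of its threshold in the optimal auction, which is the random price of
Lemma~\ref{lem:price}. \citet{Alaei14} adjusts each offer to compensate for the
chance that earlier bidders have exhausted the supply. These works do not require
the benchmark's winning probabilities to be reproduced exactly, as we must in
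order to preserve the user's dynamics.

Finally, averaging over an order and its reverse is a known device.
\citet{ADK21} use it for prophet inequalities, and \citet{MMS25} use it for
contention resolution. We apply it to prices that preserve winning probabilities.

\section{Model and Preliminaries}\label{sec:model}

We use the single-slot model of \cite{CFLMV23}. In each round, bidders
$i\in[n]$ have independent values $v_i\in[0,1]$ with known distributions $F_i$,
and they bid myopically. We assume only that each $F_i$ has no atoms, whereas
\cite{CFLMV23} assumes a regular distribution with a density. The bidders are
partitioned into $m$ known \emph{quality classes}. The MDP is as follows.
\begin{itemize}
\item A state is a click-through rate $\ctr\in[0,1]$.
\item An action is a possibly randomized incentive compatible (IC) auction $a$.
We write $w_i$ for the probability that bidder $i$ wins in $a$ and $e_i$ for its
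expected payment. There is one slot, so $\sum_i w_i\le 1$.
\item The reward is $R(a,\ctr)=\ctr\cdot\sum_i e_i$.
\item The next state has law $P_i(\cdot\mid\ctr)$ if ad $i$ is shown and
$P_0(\cdot\mid\ctr)$ if no ad is shown, where $P_i$ depends only on the class of
$i$. Thus the transition law $P(\cdot\mid a,\ctr)$ depends on $a$ only through the
probability with which each class wins.
\end{itemize}
A policy $\pi$ assigns an auction to each state. For a discount factor
$\gamma<1$, its long-term revenue is
\begin{equation}\label{eq:value}
V^\pi(\ctr_0)=\sum_{t\ge0}\gamma^t\,\Ex\bigl[R(\pi(\ctr_t),\ctr_t)\bigr],
\qquad \ctr_{t+1}\sim P(\cdot\mid\pi(\ctr_t),\ctr_t).
\end{equation}
As in \cite{CFLMV23}, we suppress any dependence of the distributions and
qualities on the round. Our construction treats each round separately.

\subsection{Standard Auction Preliminaries}

The only outside result that our proof needs is Myerson's Lemma~\cite{Myerson81}.
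In an IC auction, the probability $y_i(t)$ that bidder $i$ wins when its value is
$t$ is non-decreasing in $t$, and its expected payment at that value is
$t\,y_i(t)-\int_0^t y_i(z)\dd z$. (As in \cite{CFLMV23}, a bidder of value zero
pays nothing.) Equivalently, each bidder faces a random price. We verify this
standard restatement in Appendix~\ref{apx:prelim}.

\begin{lemma}\label{lem:price}
For every IC auction and every bidder $i$, there is a random price $\rho_i\ge0$,
independent of the values, such that
$\Pr[v_i\ge\rho_i]=w_i$ and $\Ex\bigl[\rho_i\,\ind[v_i\ge\rho_i]\bigr]=e_i$.
\end{lemma}

We use two simple formats. In both, bidder $i$ has a price $r_i\ge 0$ drawn
independently of the bids, and is \emph{eligible} if its bid is at least $r_i$.
\emph{Sequential posted pricing} visits the bidders in a fixed order and sells to
the first eligible bidder at its price. The second format is the one in our
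theorem.

\begin{definition}[$m$-stage second-price auction with personalized reserves]
Visit the $m$ classes in a fixed order, and stop at the first class with an
eligible bidder. The highest eligible bidder of that class wins, with ties broken
by index. It pays the maximum of its own reserve $r_i$ and the other eligible bids
in its class. If nobody is eligible, no ad is shown.
\end{definition}

This auction is IC: a bidder cannot influence whether its stage is reached, and
within that stage it faces a threshold price that does not depend on its own bid.

\section{A Simple Mechanism with Approximation Factor 2}\label{sec:simple}

In this section, we state our main theorem and the lemma behind it.

\begin{theorem}\label{thm:main}
Suppose that there are $m$ qualities and that an ad affects the state only through
its quality. For every policy $\pi^*$, there is a policy $\pi$ that runs an
$m$-stage second-price auction with personalized reserves in every state and
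satisfies
\[
V^\pi(\ctr)\ \ge\ \tfrac12\,V^{\pi^*}(\ctr)\qquad\text{for every state }\ctr .
\]
\end{theorem}

\begin{remark}
Taking $m=2$ and $\pi^*$ optimal gives \cite[Theorem~5.1]{CFLMV23}, with $1/8$
improved to $1/2$. As in that theorem's mechanism, the reserves may be random, and
the order of the stages may depend on the state.
\end{remark}

The work is done by the following statement about a single round.

\begin{lemma}\label{lem:key}
Let an IC auction have winning probabilities $w_i$ and expected payments $e_i$.
For at least one of the orders $1,\dots,n$ and $n,\dots,1$, there are independent
random prices under which sequential posted pricing
\begin{enumerate}
\item sells to each bidder $i$ with probability exactly $w_i$, and
\item collects expected payments of at least $\frac12\sum_i e_i$.
\end{enumerate}
\end{lemma}

To obtain Theorem~\ref{thm:main}, we list the bidders class by class and use the
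prices of Lemma~\ref{lem:key} as reserves. Holding a second-price auction inside
each class leaves the winning class unchanged and can only raise the payment. The
user's state therefore evolves as it does under $\pi^*$, and every state yields at
least half as much revenue. Complete proofs of the lemma and the theorem are in
Appendix~\ref{apx:simple}.

\section{Discussions and Future Work}

\paragraph{A second stage without reserves.~}
The two-stage mechanism of \cite{CFLMV23} has a further feature: its second stage
uses no reserves and is held only with a certain probability. Our proof gives a
$4$-approximation in this narrower format too. Let $S_1$ be the class that pays
more in the benchmark auction, and let $p_1,p_2$ be the winning probabilities of
$S_1$ and of the other class $S_2$. Simulating the values of $S_2$ turns the
benchmark into an IC auction for $S_1$ alone, with the same $w_i$ and $e_i$. Take
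the first-stage reserves from Lemma~\ref{lem:key} applied to this auction. If the
slot is unsold, hold the second stage with probability $p_2/(1-p_1)$. The classes
win with probabilities $p_1$ and $p_2$, and the first stage alone collects a
quarter of the benchmark's revenue.

\paragraph{Beyond the factor 2.~}
The constant in Lemma~\ref{lem:key} cannot be improved. Take two bidders with
$\Pr[v_i\ge t]=\eps(1-t)/(\eps+t)$ for $t\in[0,1]$. The second-price auction
without reserves has $w_1=w_2=1/2$ and revenue
$\int_0^1\Pr[v_1\ge t]^2\dd t=(1-o(1))\eps$ as $\eps\to0$. Posted pricing with these
winning probabilities always sells, so the bidder visited second must get the
price zero. A price that the first bidder accepts with probability $s$ earns at
most $\eps(1-s)$, and $s$ must average $1/2$. The revenue is thus at most $\eps/2$.
This example does not show that Theorem~\ref{thm:main} is tight, since a policy
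need not copy the benchmark's transitions. We leave the best constant open.

\begin{thebibliography}{9}

\bibitem[Alaei(2014)]{Alaei14}
Saeed Alaei.
\newblock Bayesian combinatorial auctions: Expanding single buyer mechanisms to
many buyers.
\newblock \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem[Arsenis et~al.(2021)]{ADK21}
Makis Arsenis, Odysseas Drosis, and Robert Kleinberg.
\newblock Constrained-order prophet inequalities.
\newblock In \emph{SODA}, pages 2034--2046, 2021.

\bibitem[Beyhaghi et~al.(2021)]{BGPPS21}
Hedyeh Beyhaghi, Negin Golrezaei, Renato Paes~Leme, Martin P\'al, and
Balasubramanian Sivan.
\newblock Improved revenue bounds for posted-price and second-price mechanisms.
\newblock \emph{Operations Research}, 69(6), 2021. arXiv:1807.03435.

\bibitem[Cai et~al.(2023)]{CFLMV23}
Yang Cai, Zhe Feng, Christopher Liaw, Aranyak Mehta, and Grigoris Velegkas.
\newblock User response in ad auctions: An MDP formulation of long-term revenue
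optimization.
\newblock arXiv:2302.08108, 2023.

\bibitem[Chawla et~al.(2010)]{CHMS10}
Shuchi Chawla, Jason~D. Hartline, David Malec, and Balasubramanian Sivan.
\newblock Multi-parameter mechanism design and sequential posted pricing.
\newblock In \emph{STOC}, pages 311--320, 2010.

\bibitem[Hartline and Roughgarden(2009)]{HR09}
Jason~D. Hartline and Tim Roughgarden.
\newblock Simple versus optimal mechanisms.
\newblock In \emph{EC}, pages 225--234, 2009.

\bibitem[Hohnhold et~al.(2015)]{HOT15}
Henning Hohnhold, Deirdre O'Brien, and Diane Tang.
\newblock Focusing on the long-term: It's good for users and business.
\newblock In \emph{KDD}, pages 1849--1858, 2015.

\bibitem[Ma et~al.(2025)]{MMS25}
Will Ma, Calum MacRury, and Cliff Stein.
\newblock Forward-backward contention resolution schemes for fair rationing.
\newblock arXiv:2502.09521, 2025.

\bibitem[Myerson(1981)]{Myerson81}
Roger~B. Myerson.
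\newblock Optimal auction design.
\newblock \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\appendix

\section{Omitted Proof from Section~\ref{sec:model}}\label{apx:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Let the CDF of $\rho_i$ on $[0,1)$ be the right-continuous version of $y_i$, and
put the remaining mass on the price $2$, which is always refused. For all but
countably many $t\in[0,1]$, we have $\Pr[\rho_i\le t]=y_i(t)$ and hence
\[
\Ex\bigl[\rho_i\,\ind[\rho_i\le t]\bigr]
= t\Pr[\rho_i\le t]-\Ex\bigl[(t-\rho_i)^+\bigr]
= t\,y_i(t)-\int_0^t y_i(z)\dd z .
\]
By Myerson's Lemma, this is bidder $i$'s expected payment at value $t$. Since $F_i$
has no atoms, averaging both identities over $t\sim F_i$ proves the claim.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:simple}}\label{apx:simple}

\subsection{Construction and Analysis of the Prices in Lemma~\ref{lem:key}}

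\begin{proof}[Proof of Lemma~\ref{lem:key}]
Draw the prices $\rho_i$ of Lemma~\ref{lem:price} independently. If some $w_i=1$,
then $w_j=e_j=0$ for all $j\ne i$, and it suffices to offer $\rho_i$ to bidder $i$
and the price $2$ to the others. So assume that every $w_i<1$.

Consider the order $1,\dots,n$, and let $u_i=1-w_1-\dots-w_i$, with $u_0=1$. Since
$0\le u_i=u_{i-1}-w_i\le u_{i-1}(1-w_i)$, there is an $\alpha_i\in[0,1]$ with
\begin{equation}\label{eq:alpha}
u_i=u_{i-1}\cdot\alpha_i(1-w_i).
\end{equation}
Using independent coins, set
\[
r_i=\begin{cases}\rho_i&\text{with probability }\alpha_i,\\
0&\text{otherwise.}\end{cases}
\]
Bidder $i$ is ineligible with probability $\alpha_i(1-w_i)$, independently of the
other bidders. By Eq.~\eqref{eq:alpha} and induction, the slot is still unsold
after the first $i$ bidders with probability $u_i$. Hence bidder $i$ buys with
probability $u_{i-1}-u_i=w_i$, and its expected payment is
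\[
u_{i-1}\cdot\alpha_i\,e_i=\frac{u_i}{1-w_i}\,e_i .
\]

The same construction for the order $n,\dots,1$ also sells to bidder $i$ with
probability $w_i$. There its expected payment is $\frac{u_i'}{1-w_i}\,e_i$, where
$u_i'=1-w_i-\dots-w_n$. Now
\[
u_i+u_i'=(1-w_i)+\Bigl(1-\sum_{j=1}^n w_j\Bigr)\ \ge\ 1-w_i ,
\]
so bidder $i$'s expected payments in the two orders sum to at least $e_i$. Summing
over $i$ shows that one of the two orders collects at least $\frac12\sum_i e_i$.
\end{proof}

\subsection{From Posted Prices to Long-term Revenue}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the bidders so that each class is an interval; the classes are then also
intervals in the reverse order. Fix a state $\ctr$ and apply Lemma~\ref{lem:key}
to the auction $\pi^*(\ctr)$, obtaining an order and prices $r_1,\dots,r_n$. Let
$\pi(\ctr)$ be the $m$-stage second-price auction that visits the classes in this
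order and uses these prices as reserves.\footnote{The construction is explicit in
the functions $y_i$, so $\pi$ is measurable in the state whenever $\pi^*$ is.}

Compare $\pi(\ctr)$ with sequential posted pricing on the same values and prices.
If nobody is eligible, neither sells. Otherwise, let $j$ be the first eligible
bidder, so that posted pricing sells to $j$ at price $r_j$. The auction
$\pi(\ctr)$ stops at the class of $j$. Either $j$ wins and pays at least $r_j$, or
another member of that class wins and pays at least $v_j\ge r_j$. Thus
$\pi(\ctr)$ always selects the same class as posted pricing and collects at least
as much. The two guarantees of Lemma~\ref{lem:key} now give, for every state,
\[
P(\cdot\mid\pi(\ctr),\ctr)=P(\cdot\mid\pi^*(\ctr),\ctr)
\qquad\text{and}\qquad
R(\pi(\ctr),\ctr)\ge\tfrac12\,R(\pi^*(\ctr),\ctr).
\]
By the first relation, from any initial state, $\ctr_t$ has the same law under
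$\pi$ and $\pi^*$ for every $t$. Applying the second relation to each term of
Eq.~\eqref{eq:value} yields $V^\pi\ge\frac12V^{\pi^*}$.
\end{proof}

\end{document}
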